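\documentclass[11pt,a4paper]{article}

\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Er}{\mathsf{erase}}
\newcommand{\In}{\mathsf{insert}}

\title{Fast algorithms at low temperatures via backward updates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Galanis, Goldberg, Perkins, Stewart and Vigoda showed that polymer models with
exponentially decaying weights admit near-linear time sampling and near-quadratic time
approximate counting. We give a short proof from first principles. Our sampler draws
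updates in reverse chronological order, always at a vertex whose state is still needed, and
then replays them. Detailed balance shows that the output is exact, and one binomial tail
bound shows that the expected running time is linear. No mixing-time estimate, subgraph
enumeration or annealing is used. We also prove their mixing theorem without path coupling,
and derive the algorithms for the low-temperature Potts model on expander graphs.
\end{abstract}

\section{Introduction}

The $q$-color ferromagnetic Potts model on a graph $G$, at inverse temperature $\beta>0$,
gives a coloring $\sigma$ of the vertices the probability
\[
\mu_{G,\beta}(\sigma)=\frac{e^{-\beta m(\sigma)}}{Z_{G,\beta}},
\]
where $m(\sigma)$ counts the bichromatic edges and the partition function $Z_{G,\beta}$ is the
normalizing constant. Two computational problems come with any such distribution $\mu$ and
partition function $Z$. For $\eps\in(0,1)$, \emph{$\eps$-approximate sampling} asks for an
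output whose law is at total variation distance less than $\eps$ from $\mu$, and
\emph{$\eps$-approximate counting} asks for a number $\hat Z$ with
$e^{-\eps}\le \hat Z/Z\le e^{\eps}$.

If $\beta$ is large and $G$ is an expander, a typical coloring is constant apart from small
defects. Treating such defects as polymers and truncating the cluster expansion
\cite{HPR,JKP} gives running times $n^{O(\log\Delta)}$ on $n$-vertex graphs of maximum degree
$\Delta$. Chen, Galanis, Goldberg, Perkins, Stewart and Vigoda~\cite{CGGPSV} removed $\Delta$
from the exponent with a Markov chain that erases and inserts polymers. Their main algorithmic
result, a near-linear time sampler, is assembled from a path coupling bound on the mixing
time, a count of connected subgraphs~\cite{BCKL}, an algorithm for listing these
subgraphs~\cite{PR}, and a random truncation that makes the listing affordable.

We give a proof that needs none of these. Suppose we want to know which polymers cover a set
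$S$ of vertices after a long sequence of updates. Every update preserves the Gibbs measure, so
we may \emph{choose} the last one to take place at a vertex $v\in S$. Usually it erases the
polymer at $v$, and then the earlier state of $v$ is irrelevant. Occasionally it tries to
insert a polymer, and then we also need the earlier state of that polymer's neighborhood. We
revise $S$ accordingly and choose the preceding update in the same way. Soon $S$ is empty, and
the updates drawn so far determine the sample.

\subsection{Subset polymer models}

Let $G=(V,E)$ have $n$ vertices. Fix $q\ge2$ spins and, at each vertex, a ground-state spin. A
\emph{polymer} $\gamma$ is a nonempty connected set of vertices, each labeled with one of its
$q-1$ other spins. We write $|\gamma|$ for its number of vertices and $N[\gamma]$ for the set
of vertices at distance at most $1$ from it. Polymers $\gamma,\gamma'$ are
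\emph{incompatible}, written $\gamma'\nsim\gamma$, if $\gamma'$ meets $N[\gamma]$. In
particular $\gamma\nsim\gamma$.

A \emph{polymer model} specifies a set $\cC(G)$ of allowed polymers and their weights
$w_\gamma\ge0$. Let $\Omega$ consist of the sets of pairwise compatible allowed polymers. The
partition function and the Gibbs measure are
\[
Z(G)=\sum_{\Gamma\in\Omega}\prod_{\gamma\in\Gamma}w_\gamma,
\qquad
\mu_G(\Gamma)=\frac1{Z(G)}\prod_{\gamma\in\Gamma}w_\gamma .
\]
We consider families of models, one for each graph in some class, and the constants
$\theta,q,\Delta,c$ below are common to the family. Implied constants depend only on them.
Arithmetic on real numbers and a random choice with a given probability take unit time, as is
implicit in~\cite{CGGPSV}. Our first three theorems carry the same numbers as their
counterparts there.

\begin{definition}
The \emph{polymer mixing condition} holds if, for a constant $\theta\in(0,1)$ and every
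$\gamma\in\cC(G)$,
\begin{equation}\label{eq:mix}
\sum_{\gamma'\in\cC(G):\,\gamma'\nsim\gamma}|\gamma'|\,w_{\gamma'}\le\theta|\gamma|.
\end{equation}
\end{definition}

\begin{restatable}{theorem}{thmMix}\label{thm:mix}
Under the polymer mixing condition, there is a Markov chain on $\Omega$ that changes at most
one polymer per step, has stationary distribution $\mu_G$, and from any initial state is
within total variation distance $\eps$ of $\mu_G$ at all times
$t\ge\frac{2n}{1-\theta}\log(2n/\eps)$.
\end{restatable}

The algorithms need access to the weights and a pointwise bound on them.

\begin{definition}
A polymer model is \emph{computationally feasible} if, for an integer $c\ge1$, a subroutine
decides in time $O(|\gamma|^c)$ whether a given polymer $\gamma$ is allowed and, if so,
returns $w_\gamma$.
\end{definition}

\begin{definition}
The \emph{decay condition} holds if $G$ has maximum degree at most $\Delta$, where
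$\Delta\ge1$, and every $\gamma\in\cC(G)$ satisfies
\begin{equation}\label{eq:decay}
w_\gamma\le\bigl(e^2(q-1)\Delta\bigr)^{-|\gamma|}.
\end{equation}
\end{definition}

The \emph{polymer sampling condition} of~\cite{CGGPSV} requires
$w_\gamma\le e^{-\tau|\gamma|}$ with $\tau\ge5+3\log((q-1)\Delta)$, so it
implies~\eqref{eq:decay}. The following is the main theorem.

\begin{restatable}{theorem}{thmSample}\label{thm:sample}
For a computationally feasible polymer model with the decay condition, an exact sample from
$\mu_G$ can be drawn in expected time $O(n)$. Moreover, an $\eps$-approximate sample can be
drawn in worst-case time $O(n+L\min\{n,L\}^{c-1})$, where $L=\log(2/\eps)$.
\end{restatable}

The time stated in~\cite{CGGPSV} is $O(n\log(n/\eps)\log(1/\eps))$. In expectation,
Theorem~\ref{thm:sample} meets this bound for every $c$ and every $\eps\le1/2$. In the worst
case it meets the bound whenever $c\le3$ or $L^{c-2}\le n$. We do not obtain it in the worst
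case when $c>3$ and $\eps$ is smaller than this. Some such restriction is necessary: we show
in Section~\ref{sec:worst} that, for $c>3$, no algorithm that learns the weights from the
subroutine can meet that worst-case bound for all~$\eps$.

\begin{restatable}{theorem}{thmCount}\label{thm:count}
For a computationally feasible polymer model with the decay condition, there is an
$\eps$-approximate counting algorithm for $Z(G)$ that runs in time $O(n^2/\eps^2)$ and
succeeds with probability at least $3/4$.
\end{restatable}

The bound in~\cite{CGGPSV} is larger by a factor $\log^3(n/\eps)$.

Several ingredients come from earlier work. The updates are those of~\cite{CGGPSV}. So is the
estimate behind Theorem~\ref{thm:mix}, where our only saving is to apply it to an arbitrary
pair of states. Composing random maps backward in time is the principle of coupling from the
past~\cite{PW}. A backward search followed by a forward pass was used for contour models by
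Ferrari, Fern\'andez and Garcia~\cite{FFG}. Galves, L\"ocherbach and Orlandi~\cite{GLO} used
one for spin systems, tracking a set of needed sites much as we do. Proposing a polymer by
percolation and rejection is due to Blanca, Cannon and Perkins~\cite{BCP}.

There are two closely related proofs of fast polymer sampling. The one in~\cite{BCP} builds a
sampler for rooted connected subgraphs, converts it into an update with a Bernoulli factory,
and analyzes a bounding chain. It gives exact samples in expected time $O(n\log n)$ and allows
a better constant than the $e^2$ in~\eqref{eq:decay}. (Mann~\cite{Mann} combines the same
subgraph sampler with the mixing theorem.) The other, by Chen, Chen, Liu and
Zhang~\cite{CCLZ}, adapts the recursion of Anand and Jerrum~\cite{AJ} to obtain an exact
sampler for the state of one vertex, and from it subquadratic counting under a condition like
the polymer sampling condition. It recurses through pinned models, calls an oracle for drawing
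a single polymer, and bounds a branching process.

Thus exact and local sampling of polymers are not new, and our contribution is the proof. With
an update schedule fixed in advance, an update outside $S$ may insert a polymer that reaches
into $S$, and all such polymers must be controlled. Letting $S$ choose the sites means that
these updates never occur. One loop, with no recursion or pinning, then samples a single vertex
or the whole graph. One count of coin tosses bounds both the number of updates and the size of
each, so the single-polymer step needs no running-time analysis of its own.

\subsection{Applications}

Call $G$ an \emph{$\alpha$-expander} if at least $\alpha|U|$ edges leave every set $U$ of at
most $n/2$ vertices. The next result contains Theorem~9 of~\cite{CGGPSV}, which assumes
$\alpha\beta\ge5+3\log((q-1)\Delta)$.

\begin{restatable}{theorem}{thmPotts}\label{thm:potts}
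Let $q\ge2$, $\Delta\ge3$, $\alpha>0$ and $\alpha\beta\ge2+2\log((q-1)\Delta)$. For the Potts
model on $n$-vertex $\alpha$-expanders of maximum degree at most $\Delta$, and for
$qe^{-n}\le\eps<1$, there is an $\eps$-approximate sampling algorithm with running time
$O(n)$. There is also an $\eps$-approximate counting algorithm with running time
$O(n^2/\eps^2)$ and success probability at least $3/4$.
\end{restatable}

The applications in~\cite{CGGPSV} to independent sets and proper colorings use their
Theorems~5 and~6 as black boxes, and we do not repeat them.

\section{Polymer models and Markov chains}

We first describe the updates. Running them forward at random sites proves
Theorem~\ref{thm:mix}, and running them backward at chosen sites proves
Theorem~\ref{thm:sample}.

\subsection{The polymer updates}

A \emph{move at $v$} is one of the following maps from $\Omega$ to itself:
\begin{itemize}
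\item $\Er_v$, which removes the polymer containing $v$, if there is one;
\item $\In_\gamma$, for an allowed $\gamma\ni v$, which adds $\gamma$ if no polymer present
meets $N[\gamma]$ and otherwise does nothing;
\item the identity.
\end{itemize}
A random move at $v$ is \emph{balanced} if $\Pr[\In_\gamma]=w_\gamma\Pr[\Er_v]$ for all
allowed $\gamma\ni v$.

\begin{lemma}\label{lem:balance}
If $M$ is a balanced move and $X\sim\mu_G$ is independent of $M$, then $M(X)\sim\mu_G$.
\end{lemma}

\begin{proof}
The state can change only between some $\Gamma$ and $\Gamma\cup\{\gamma\}$ with $\gamma\ni v$,
upward by $\In_\gamma$ and downward by $\Er_v$. Detailed balance holds because
\[
\mu_G(\Gamma)\Pr[\In_\gamma]=\mu_G(\Gamma)\,w_\gamma\Pr[\Er_v]
=\mu_G(\Gamma\cup\{\gamma\})\Pr[\Er_v].\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mix}}

\thmMix*

\begin{proof}
Choose $v$ uniformly. Apply $\Er_v$ with probability $1/2$, apply $\In_\gamma$ with
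probability $w_\gamma/2$ for each allowed $\gamma\ni v$, and otherwise do nothing. This is
well defined, since~\eqref{eq:mix} for a smallest allowed polymer containing $v$ gives
$\sum_{\gamma\ni v}w_\gamma\le\theta$. By Lemma~\ref{lem:balance}, $\mu_G$ is stationary.

Apply the same moves to an arbitrary $X_0$ and to $Y_0\sim\mu_G$, and let
$D_t=X_t\mathbin{\triangle}Y_t$. A polymer $\gamma\in D_t$ is erased with probability
$|\gamma|/2n$. A polymer $\gamma'$ can join $D_t$ only if it is incompatible with a member of
$D_t$ and the move is $\In_{\gamma'}$, which has probability $|\gamma'|w_{\gamma'}/2n$. Hence
\[
\E\bigl[|D_{t+1}|\bigm|X_t,Y_t\bigr]
\le|D_t|-\frac1{2n}\sum_{\gamma\in D_t}\Bigl(|\gamma|-\sum_{\gamma'\nsim\gamma}|\gamma'|w_{\gamma'}\Bigr)
\le\Bigl(1-\frac{1-\theta}{2n}\Bigr)|D_t|.
\]
So $\Pr[X_t\ne Y_t]\le\E|D_t|\le2n\,e^{-(1-\theta)t/2n}$, while $Y_t\sim\mu_G$.
\end{proof}

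\subsection{Proof of Theorem~\ref{thm:sample}}

Assume now that the model is computationally feasible and satisfies~\eqref{eq:decay}. A
\emph{coin} shows heads with probability $p=1/(6\Delta)$. Each call of the following procedure
uses fresh randomness.

\medskip\noindent
\textbf{Random move at $v$}
\begin{enumerate}
\item Toss a coin for $v$. If it shows tails, return $\Er_v$.
\item Otherwise, keep tossing a coin for each vertex that has no coin yet and is adjacent to a
vertex with heads. Give the vertices with heads independent uniform non-ground spins. They
form a polymer $\gamma\ni v$.
\item If $\gamma$ is allowed, return $\In_\gamma$ with probability $(1-p)w_\gamma/\pi_\gamma$,
where
\[
\pi_\gamma=\Bigl(\frac p{q-1}\Bigr)^{|\gamma|}(1-p)^{|N[\gamma]|-|\gamma|}.
\]
In all remaining cases return the identity.
\end{enumerate}

Step 3 makes sense because $(1-p)^\Delta\ge5/6$ and $36/5<e^2$, so that
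\[
\pi_\gamma\ge\Bigl(\frac{p(1-p)^\Delta}{q-1}\Bigr)^{|\gamma|}
\ge\Bigl(\frac5{36(q-1)\Delta}\Bigr)^{|\gamma|}\ge w_\gamma .
\]
The first two steps produce a given $\gamma\ni v$ with probability exactly $\pi_\gamma$.
Therefore $\Pr[\In_\gamma]=(1-p)w_\gamma$ and $\Pr[\Er_v]=1-p$, and the move is balanced.

\medskip\noindent
\textbf{Backward sampler} (input: a nonempty set $S_0\subseteq V$)
\begin{enumerate}
\item Set $S=S_0$. While $S\neq\emptyset$, perform the following \emph{round}. Take a vertex
$v\in S$ by any fixed rule, draw a random move at $v$, and record it. If it is $\Er_v$, remove
$v$ from $S$. If it is $\In_\gamma$, add $N[\gamma]$ to $S$.
\item If the recorded moves are $M_1,\dots,M_T$, in the order drawn, output
$M_1\circ\dots\circ M_T(\emptyset)$.
\end{enumerate}

We keep $S$ as a list with membership flags, and a configuration as an array giving the
polymer at each vertex. These arrays, and one for the coins, are initialized once in time
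$O(n)$ and are cleaned after use. A round that tosses $f$ coins then costs $O(f^c)$. This
includes replaying its move in Step~2 and, if a polymer is inserted, erasing it later.

\begin{lemma}\label{lem:time}
The number $F$ of coins tossed by the backward sampler satisfies
\begin{equation}\label{eq:tail}
\Pr\bigl[F\ge6|S_0|+18\Delta x\bigr]\le e^{-x}\qquad\text{for all }x\ge0 .
\end{equation}
The expected running time, apart from initialization, is $O(|S_0|)$.
\end{lemma}

\begin{proof}
Read the coins from an infinite independent sequence. Suppose that the first $t$ have been
tossed and that $K$ of them show heads. A round with $k\ge1$ heads so far has tossed at most
$1+\Delta k\le2\Delta k$ coins, and a completed one adds at most $\Delta k$ vertices to $S$.
Every other round tosses one coin and removes a vertex from $S$, so there are at most
$|S_0|+\Delta K$ of those. Thus $t\le|S_0|+3\Delta K$. The number of heads among the first $t$
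coins of the sequence is binomial, and Markov's inequality for $2^K$ gives
\[
\Pr[F\ge t]\le2^{-(t-|S_0|)/(3\Delta)}(1+p)^t\le e^{-(t-6|S_0|)/(18\Delta)},
\]
using $2/3<\log2<1$. This proves~\eqref{eq:tail}. In particular $\E T\le\E F=O(|S_0|)$.

A run with $S_0=\{v\}$ begins with a random move at $v$. So~\eqref{eq:tail} also shows that
the number $f$ of coins in any one round satisfies
\begin{equation}\label{eq:round}
\Pr[f\ge6+18\Delta x\mid\text{the earlier rounds}]\le e^{-x}.
\end{equation}
Given that a round takes place, its expected cost is therefore $O(1)$. The expected total is
$\sum_{t\ge1}O(\Pr[T\ge t])=O(\E T)$.
\end{proof}

Write $\Gamma[S]$ for the set of polymers of $\Gamma$ that meet $S$.

\begin{lemma}\label{lem:exact}
If $\Gamma^*$ is the output of the backward sampler and $X\sim\mu_G$, then $\Gamma^*[S_0]$ and
$X[S_0]$ have the same law.
\end{lemma}

\begin{proof}
Let $S_t$ be the set $S$ after round $t$. For $t>T$, let $S_t=\emptyset$ and let $M_t$ be the
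identity. Take $X$ independent of the algorithm and put $X_t=M_1\circ\dots\circ M_t(X)$, with
$X_0=X$. Given the first $t-1$ rounds, the map $M_1\circ\dots\circ M_{t-1}$ is fixed and $M_t$
is a balanced move or the identity, so $M_t(X)\sim\mu_G$ by Lemma~\ref{lem:balance}. Hence
$X_t$ has the same law as $X_{t-1}$, and so $X_t\sim\mu_G$ for every $t$.

Now fix the run. For every $\Gamma\in\Omega$,
\[
\Gamma[S_t]\quad\text{determines}\quad M_t(\Gamma)[S_{t-1}].
\]
Indeed, if $M_t=\Er_v$, the latter set consists of the members of $\Gamma[S_t]$ that avoid
$v$. If $M_t=\In_\gamma$, then $\Gamma[S_t]$ contains $\Gamma[S_{t-1}]$ as well as every
polymer of $\Gamma$ that blocks $\gamma$. If $M_t$ is the identity, then $S_t=S_{t-1}$.

By induction, $\Gamma[S_t]$ determines $(M_1\circ\dots\circ M_t(\Gamma))[S_0]$. For $t\ge T$
we have $S_t=\emptyset$, so the choices $\Gamma=X$ and $\Gamma=\emptyset$ give the same
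result, that is, $X_t[S_0]=\Gamma^*[S_0]$. The two laws in the lemma are thus within total
variation distance $\Pr[T>t]$, which tends to $0$ by Lemma~\ref{lem:time}.
\end{proof}

\thmSample*

\begin{proof}[Proof of the first assertion]
Take $S_0=V$ in Lemmas~\ref{lem:time} and~\ref{lem:exact}.
\end{proof}

\subsection{Worst-case running time}\label{sec:worst}

\begin{proof}[Proof of the second assertion of Theorem~\ref{thm:sample}]
We run the exact sampler and output $\emptyset$ if it exceeds the stated time. It suffices to
show that this happens with probability less than $\eps$.

Let $f_t\le n$ be the number of coins in round $t$, with $f_t=0$ for $t>T$, so that the time
is $O(n+\sum_tf_t^c)$. Put $N=\lceil6n+18\Delta L\rceil$. By~\eqref{eq:tail}, except with
probability $\eps/2$ we have $T\le F\le N$ and $\sum_tf_t^c\le n^{c-1}N$. This is enough if
$c=1$ or $L>n$.

Otherwise let $x_j=\log(e^2N/j)+L/j$. By~\eqref{eq:round}, the probability that at least $j$
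of $f_1,\dots,f_N$ reach $6+18\Delta x_j$ is at most
\[
\binom Nj e^{-jx_j}\le(eN/j)^je^{-jx_j}=e^{-j-L}.
\]
These bounds sum to less than $\eps/2$. Outside these events the $j$th largest of
$f_1,\dots,f_N$ is $O(x_j)$ for each $j$. Since $\sum_{j\le N}\log^c(e^2N/j)=O(N)$ and
$\sum_jj^{-c}\le2$, we get $\sum_{t\le N}f_t^c=O(N+L^c)=O(n+L^c)$.
\end{proof}

We abort a slow run instead of restarting it, as is done in~\cite{CGGPSV}, because restarting
conditions on the run being fast and can bias the output.

The term $L^c$ cannot be avoided in general. Let $G$ be a path and $q=2$, and let the whole
path be the only allowed polymer. Its weight is either $0$ or $e^{-\tau n}$, with $\tau$ as in
the polymer sampling condition, and the subroutine takes $n^c$ steps to say which. For
$\eps=e^{-\tau n}/5$, the two Gibbs measures are at distance more than $2\eps$. An
$\eps$-approximate sampler that learns the weight only from the subroutine must therefore
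sometimes wait $n^c=\Theta(L^c)$ steps. On the other hand,
$n\log(n/\eps)\log(1/\eps)=\Theta(n^3)$.

\section{Approximate counting algorithm}

The backward sampler reveals the state of one vertex in constant expected time. This makes the
classical product estimator~\cite{JVV} fast enough.

\thmCount*

\begin{proof}
List the vertices as $v_1,\dots,v_n$. Let $Z_i$ be the partition function of the model that
keeps only the polymers inside $\{v_1,\dots,v_i\}$, so that $Z_0=1$ and $Z_n=Z(G)$. This model
satisfies the same hypotheses, and in it $v_i$ is uncovered with probability
$r_i=Z_{i-1}/Z_i$. By Lemmas~\ref{lem:time} and~\ref{lem:exact} with $S_0=\{v_i\}$, we can
draw a Bernoulli variable of mean $r_i$ in constant expected time. Also $r_i\ge1-p\ge5/6$,
since $v_i$ is uncovered whenever $M_1=\Er_{v_i}$.

Let $\hat r_i$ be the average of $m=\lceil8n/\eps^2\rceil$ such variables, all drawn
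independently, and let $R=\prod_i\hat r_i$. Then $\E R=1/Z(G)$ and
\[
\frac{\operatorname{Var}R}{(\E R)^2}=\prod_{i=1}^n\Bigl(1+\frac{1-r_i}{mr_i}\Bigr)-1
\le e^{\eps^2/40}-1\le\frac{\eps^2}{32}.
\]
By Chebyshev's inequality, with probability at least $7/8$ we have $|RZ(G)-1|\le\eps/2$, and
then $1/R$ is an $\eps$-approximation to $Z(G)$. The expected time is $O(nm)$. Aborting at
eight times this bound adds at most $1/8$ to the failure probability.
\end{proof}

\section{Applications}

The reduction from the Potts model to a polymer model is due to Jenssen, Keevash and
Perkins~\cite{JKP}. We include a proof.

\thmPotts*

\begin{proof}
Take a color $g$ as the ground state at every vertex, and allow the polymers of size at most
$n/2$. Let $w_\gamma=e^{-\beta b(\gamma)}$, where $b(\gamma)$ counts the bichromatic edges when
$\gamma$ is painted on a background of color $g$. This model is computationally feasible with
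$c=1$. Expansion gives $b(\gamma)\ge\alpha|\gamma|$, so the decay condition holds. The
configurations correspond, preserving weights, to the set $\Omega^g$ of colorings in which
every component of the vertices not colored $g$ has size at most $n/2$. By symmetry the
partition function $Z'\ge1$ does not depend on $g$.

Call $\sigma$ \emph{smooth} if $m(\sigma)<\alpha n/2$. The other colorings have total weight at
most
\[
\delta=q^ne^{-\alpha\beta n/2}\le\bigl(2/(3e)\bigr)^n\le\eps/3 .
\]
A smooth $\sigma$ lies in exactly one $\Omega^g$. Indeed, some color $g$ occupies more than
$n/2$ vertices, since otherwise expansion of the color classes gives $2m(\sigma)\ge\alpha n$.
Then $\sigma\in\Omega^g$. Conversely, if $\sigma\in\Omega^h$, expansion of its polymers shows
that at most $m(\sigma)/\alpha<n/2$ vertices are not colored $h$, so $h=g$.

Let $\nu$ be the law of the coloring obtained by choosing $g$ uniformly and sampling from its
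polymer model. On smooth colorings, $\nu(\sigma)=e^{-\beta m(\sigma)}/(qZ')$ is proportional to
$\mu_{G,\beta}(\sigma)$. Both measures give the other colorings probability at most $\delta$.
It follows that
\[
\|\nu-\mu_{G,\beta}\|_{TV}\le\delta\le\eps/3,
\qquad
\bigl|\log(qZ'/Z_{G,\beta})\bigr|\le-\log(1-\delta)\le\eps/2 .
\]
Now apply Theorems~\ref{thm:sample} and~\ref{thm:count} with error $\eps/2$, noting that
$\log(4/\eps)=O(n)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJ}
K.~Anand and M.~Jerrum.
\newblock Perfect sampling in infinite spin systems via strong spatial mixing.
\newblock {\em SIAM Journal on Computing}, 51(4), 2022. arXiv:2106.15992.

\bibitem{BCP}
A.~Blanca, S.~Cannon, and W.~Perkins.
\newblock Fast and perfect sampling of subgraphs and polymer systems.
\newblock {\em ACM Transactions on Algorithms}, 20(1), 2024. arXiv:2202.05907.

\bibitem{BCKL}
C.~Borgs, J.~T. Chayes, J.~Kahn, and L.~Lov\'asz.
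\newblock Left and right convergence of graphs with bounded degree.
\newblock {\em Random Structures \& Algorithms}, 42(1):1--28, 2013.

\bibitem{CCLZ}
X.~Chen, Z.~Chen, K.~Liu, and X.~Zhang.
\newblock Subquadratic counting via perfect marginal sampling.
\newblock arXiv:2604.02235, 2026.

\bibitem{CGGPSV}
Z.~Chen, A.~Galanis, L.~A. Goldberg, W.~Perkins, J.~Stewart, and E.~Vigoda.
\newblock Fast algorithms at low temperatures via Markov chains.
\newblock {\em Random Structures \& Algorithms}, 58(2):294--321, 2021.
\newblock We refer to arXiv:1901.06653, version dated April 13, 2021.

\bibitem{FFG}
P.~A. Ferrari, R.~Fern\'andez, and N.~L. Garcia.
\newblock Perfect simulation for interacting point processes, loss networks and Ising models.
\newblock {\em Stochastic Processes and their Applications}, 102(1):63--88, 2002.

\bibitem{GLO}
A.~Galves, E.~L\"ocherbach, and E.~Orlandi.
\newblock Perfect simulation of infinite range Gibbs measures and coupling with their finite
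range approximations.
\newblock {\em Journal of Statistical Physics}, 138, 2010. arXiv:0904.1845.

\bibitem{HPR}
T.~Helmuth, W.~Perkins, and G.~Regts.
\newblock Algorithmic Pirogov--Sinai theory.
\newblock In {\em Proceedings of STOC}, pages 1009--1020, 2019.

\bibitem{JKP}
M.~Jenssen, P.~Keevash, and W.~Perkins.
\newblock Algorithms for \#BIS-hard problems on expander graphs.
\newblock In {\em Proceedings of SODA}, pages 2235--2247, 2019. arXiv:1807.04804.

\bibitem{JVV}
M.~R. Jerrum, L.~G. Valiant, and V.~V. Vazirani.
\newblock Random generation of combinatorial structures from a uniform distribution.
\newblock {\em Theoretical Computer Science}, 43:169--188, 1986.

\bibitem{Mann}
R.~L. Mann.
\newblock Fast algorithms for stoquastic spin systems.
\newblock arXiv:2608.19489, 2026.

\bibitem{PR}
V.~Patel and G.~Regts.
\newblock Deterministic polynomial-time approximation algorithms for partition functions and
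graph polynomials.
\newblock {\em SIAM Journal on Computing}, 46(6):1893--1919, 2017.

\bibitem{PW}
J.~G. Propp and D.~B. Wilson.
\newblock Exact sampling with coupled Markov chains and applications to statistical mechanics.
\newblock {\em Random Structures \& Algorithms}, 9:223--252, 1996.

\end{thebibliography}

\end{document}
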